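\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Odd determinants and the parity of the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients of Ramanujan's mock theta function $\phi(q)$ have the same
parity as the partition numbers $p(n)$. We arrange these numbers in a matrix
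according to the factorizations of $24n-1$, and exhibit infinite blocks of this
matrix in which every leading minor is odd. For residue classes modulo any power
of $2$ we prove a theorem of Riemann--Roch type, which determines the rank of the
corresponding blocks up to a bounded error. We deduce that odd values of $p(n)$
occur in the product of any two divisor-closed sets whose relative densities add
up to more than one. In particular, they survive any sieve by a set of primes,
finite or infinite, that retains more than half of the integers $24n-1$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p(n)$ be the number of partitions of $n$, and write
$(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$. In their work on $k$-run overpartitions,
Bringmann, Holroyd, Mahlburg, and Vlasenko \cite{BHMV} were led to Ramanujan's
third-order mock theta function
\[
\phi(q):=\sum_{n\geq0}\frac{q^{n^2}}{(-q^2;q^2)_n}.
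\]
The size of the coefficients of such series is well understood, but their parity
is not. Since $(-q^2;q^2)_n\equiv(q;q)_n^2\pmod 2$, the Durfee square identity gives
\[
\phi(q)\equiv\sum_{n\geq0}p(n)q^n\pmod 2,
\]
so this is the classical parity problem for $p(n)$.

Parkin and Shanks \cite{PS} conjectured that $p(n)$ is odd for half of all $n$.
Lower bounds for the number of odd values with $n\leq X$ long remained near
$\sqrt X$; see Bella\"iche, Green, and Soundararajan \cite{BGS}. Wang \cite{Wang}
recently showed that each parity occurs $\gg X^{3/4}/(\log X\log\log X)$ times.

A second line of work asks where the odd values lie. Ono \cite{Ono} and Radu
\cite{Radu} proved Subbarao's conjecture that both parities occur infinitely often
in every arithmetic progression. Ono and Swaminathan \cite{OS} treated the
sequences $24n-1=Dm^2$, and Ono \cite{Ono26} determined the first $m$ of each
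parity. These arguments depend on a modular form attached to the set in question.
No such form is available when the set is cut out by infinitely many congruence
conditions.

In this paper we reach such sets by computing the rank of a matrix of partition
numbers. For positive integers $a,b$ with $ab\equiv-1\pmod{24}$, define
\begin{equation}\label{E:P}
P(a,b):=\sum_{d\mid\gcd(a,b)}p\left(\frac{ab/d^2+1}{24}\right),
\end{equation}
and set $P(a,b):=0$ for all other pairs. Thus $P(a,b)=p(n)$ whenever $24n-1=ab$
is a factorization into coprime factors. Our first result is an exact congruence.

\begin{theorem}\label{T:det}
Let $0<u,v<48$ be integers prime to $6$ with $u+v\equiv24\pmod{48}$. For every
$n\geq1$,
\[
\det\bigl(P(48s+u,\,48t+v)\bigr)_{0\leq s,t<n}\equiv1\pmod2.
\]
\end{theorem}

\begin{example}
For $(u,v)=(1,23)$ and $n=2$, the matrix is
\[
\begin{pmatrix}p(1)&p(3)\\p(47)&p(145)\end{pmatrix}
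=\begin{pmatrix}1&3\\124754&24908858009\end{pmatrix}.
\]
For comparison, if the entries of a matrix have independent uniform parities,
then its first $n$ leading minors are all odd with probability $2^{-n}$.
\end{example}

Our main result extends this to every power of $2$ and to arbitrary unions of
residue classes. Call a finite set of positive integers \emph{$M$-initial} if it
contains $a-M$ whenever it contains an element $a>M$. Such a set is a union of
initial segments of progressions modulo $M$, whose lengths may differ. For finite
sets $\cA,\cB$, let $\rank(\cA,\cB)$ be the rank over $\F_2$ of
$(P(a,b))_{a\in\cA,\,b\in\cB}$.

\begin{theorem}\label{T:rank}
Let $K\geq16$ be a power of $2$, and let $i$ be prime to $6$. Suppose that $\cA$
and $\cB$ are $3K$-initial, and that for all $a\in\cA$ and $b\in\cB$,
\[
a\equiv i\pmod{24},\qquad b\equiv-i\pmod{24},\qquad a+b\not\equiv0\pmod K.
\]
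Then
\[
\rank(\cA,\cB)\geq\min\bigl(|\cA|,|\cB|\bigr)-K^3.
\]
\end{theorem}

The error does not depend on the size of the matrix. We may therefore delete
almost half of the rows and almost half of the columns, chosen in any way, and
still find odd entries. To state the consequence, call a set
\emph{divisor-closed} if it contains all positive divisors of its elements, and
write $AB:=\{ab:a\in A,\ b\in B\}$. Note that $[1,y]$ contains $y/3+O(1)$
integers prime to $6$.

\begin{theorem}\label{T:product}
Let $\delta,\varepsilon>0$, and let $y$ be sufficiently large in terms of
$\delta$. Suppose that $A,B\subseteq[1,y]$ are sets of integers prime to $6$ with
$|A|+|B|\geq(1+\delta)y/3$.
\begin{enumerate}
\item There are $\gg_\delta y^{5/4}$ pairs $(a,b)\in A\times B$ for which
$P(a,b)$ is odd.
\item If $A$ and $B$ are divisor-closed, then
\[
\sum_{\substack{24n-1\,\in\,AB\\ p(n)\text{ odd}}}\frac1{\sqrt n}
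\gg_{\delta,\varepsilon}y^{\frac14-\varepsilon}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:sieve}
Let $\cP$ be any set of primes $\ell\geq5$ with
$\prod_{\ell\in\cP}(1-1/\ell)>1/2$. There are infinitely many $n$ such that
$p(n)$ is odd and $24n-1$ has no prime factor in $\cP$. For each $\varepsilon>0$,
the number of such $n\leq X$ exceeds $X^{5/8-\varepsilon}$ for arbitrarily
large $X$.
\end{corollary}

\begin{remarks}\
\begin{enumerate}
\item One may take for $\cP$ all odd primes of the form $k^2+1$, as their
reciprocals sum to less than $\pi^2/24$.
\item The error term in Theorem \ref{T:rank} cannot be omitted. For $K=32$,
$\cA=\{1\}$, and $\cB=\{47\}$, the only entry is $p(2)=2$.
\item These results fall short of the conjecture of Parkin and Shanks. They
concern the location of the odd values, and they do not improve Wang's bound for
their total number.
\end{enumerate}
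\end{remarks}

The paper is organized as follows. In Section \ref{S:series} we identify the
generating series of the rows of $P$ and prove Theorem \ref{T:det}. In Section
\ref{S:norm} we bound the total order of vanishing of the components of such a
series and deduce Theorem \ref{T:rank}. Section \ref{S:product} contains the
applications to product sets.

\section{Generating series and odd determinants}\label{S:series}

\subsection{The rows as Faber polynomials}
Unless stated otherwise, series have coefficients in $\F_2$. Set
\[
D:=q\,(q^{24};q^{24})_\infty,\qquad f:=\frac1D=\sum_{n\geq0}p(n)q^{24n-1},
\]
and for $a\geq1$ prime to $6$ define
\[
F_a:=q^{-a}+\sum_{b\geq1}P(a,b)q^b.
\]
Every unit modulo $24$ is its own inverse, so all exponents in $F_a$ are
congruent to $-a$ modulo $24$. The next result says that the $F_a$ are Faber
polynomials of $f$. These polynomials are also the starting point of Wang's work
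\cite{Wang}.

\begin{proposition}\label{P:faber}
The series $F_a$ is a sum of powers $f^m$ with $0<m\leq a$ and
$m\equiv a\pmod{24}$.
\end{proposition}

\begin{proof}
Consider the series with integer coefficients
\[
T(\tau):=j(3\tau)^{1/3}=\frac{E_4(3\tau)}{\eta(3\tau)^8}
=\sum_{N\geq-1}c(N)q^N,\qquad q=e^{2\pi i\tau}.
\]
It reduces to $f$ modulo $2$, because $E_4\equiv1$ and
$\eta(3\tau)^8\equiv\eta(24\tau)$. It is also the McKay--Thompson series of the
class $3C$ of the Monster. For $a$ prime to $3$, the replication formula
\cite{CN,Bor} states that
\[
\sum_{de=a}\ \sum_{k=0}^{e-1}T\left(\frac{d\tau+k}{e}\right)
=q^{-a}+\sum_{b\geq1}\ \sum_{d\mid\gcd(a,b)}\frac ad\,
c\left(\frac{ab}{d^2}\right)q^b
\]
is a monic polynomial of degree $a$ in $T$ with integer coefficients. When $a$ is
also odd, the right side reduces to $F_a$. The restriction on $m$ follows because
all exponents in $f^m$ are congruent to $-m$ modulo $24$.
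\end{proof}

\subsection{Proof of the determinant congruence}
Put $x:=q^{24}$ and $E:=(x;x)_\infty$. On $\F_2((x))$, the derivation
$\theta:=x\frac{d}{dx}$ extracts the terms with odd exponent. The divisor sum
$\sigma(n)$ is odd precisely when $n$ is a square or twice a square, and hence
\[
w:=\frac{\theta E}{E}=\sum_{n\geq1}\sigma(n)x^n
=\sum_{n\geq1}\left(x^{n^2}+x^{2n^2}\right).
\]
Jacobi's formula for $(x;x)_\infty^3$ gives
\[
w^2+w=\sum_{\substack{n\geq1\\ n\text{ odd}}}x^{n^2}
=x\,(x^8;x^8)_\infty^3=xE^{24}.
\]
The series $J:=f^{24}=x^{-1}E^{-24}$ therefore satisfies
\begin{equation}\label{E:J}
J=\frac1{w(1+w)},\qquad \theta J=J.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:det}]
Write $u=i+24\nu$ with $0<i<24$ and $\nu\in\{0,1\}$. Then $v=24(1+\nu)-i$.
Suppose that the rows are linearly dependent modulo $2$. There is then a nonzero
series $F=\sum_{s=0}^{n-1}\epsilon_sF_{48s+u}$ whose coefficients at $q^{48t+v}$
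vanish for $0\leq t<n$.

The series $q^iF$ lies in $\F_2((x))$. Let $S$ be the sum of its terms whose
exponent in $x$ is congruent to $\nu+1$ modulo $2$. The polar terms of $F$ give
the powers $x^{-2s-\nu}$, which do not occur in $S$. The term $q^{48t+v}$ gives
$x^{2t+1+\nu}$. Our assumption thus means that
\begin{equation}\label{E:ordS}
\ord_xS\geq2n+1+\nu.
\end{equation}

We now calculate $S$ in another way. By Proposition \ref{P:faber},
$q^iF=E^{-i}G$, where $G$ is a polynomial in $J$ of degree at most $2n-1$. Write
$G=g_0^2+Jg_1^2$, where $g_0,g_1\in\F_2[J]$ have degree at most $n-1$ and are not
both zero. Since $i$ is odd, $\theta(E^{-i})=wE^{-i}$. By \eqref{E:J}, the odd
and even parts of $q^iF$ are
\begin{align*}
\theta(q^iF)&=E^{-i}\left(wg_0^2+(1+w)Jg_1^2\right)
=E^{-i}\,\frac{(wg_0+g_1)^2}{w},\\
q^iF+\theta(q^iF)&=E^{-i}\left((1+w)g_0^2+wJg_1^2\right)
=E^{-i}\,\frac{((1+w)g_0+g_1)^2}{1+w}.
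\end{align*}
In both cases
\[
S=E^{-i}\,\frac{R^2}{w+\nu},\qquad R:=(w+\nu)g_0+g_1.
\]
As $\ord_x(w+\nu)=1-\nu$, the bound \eqref{E:ordS} gives $\ord_xR\geq n+1$.

However, $R\neq0$, since $w$ has degree $2$ over $\F_2(J)$. Hence
$(w^2+w)^{n-1}R$ is a nonzero polynomial in $w$ of degree at most $2n-1$. Since
$\ord_xw=1$, we obtain $\ord_xR\leq(2n-1)-(n-1)=n$, a contradiction.
\end{proof}

\section{Components of generating series and their norm}\label{S:norm}

Throughout this section $K=2^\kappa\geq16$. For a Laurent series in $q$ over any
ring, let $\pi_r$ extract the terms whose exponent is congruent to $r$ modulo
$K$. Fix $i$ prime to $6$, and let $\mathcal R$ be the set of the $K/8$ classes
$r$ modulo $K$ with $r\equiv-i\pmod8$.

\begin{proposition}\label{P:norm}
Let $F\in\F_2[f]$ be nonzero, with all of its exponents in $q$ congruent to $-i$
modulo $24$. Then $\pi_rF\neq0$ for every $r\in\mathcal R$, and
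\[
\sum_{r\in\mathcal R}\ord_q(\pi_rF)\leq K^4.
\]
\end{proposition}

The bound is independent of the degree of $F$. Geometrically, the $\pi_rF$ are
the expansions of one function at the cusps of an Igusa curve, and its poles away
from the cusps are bounded in terms of $K$. We give a proof using classical
modular forms. Multiplying the components over a square class is a device from
Radu's work on congruences \cite{Radu09}, and removing powers of $2$ from the
level goes back to Serre \cite{Serre}. We also need the following case of
\cite[VII, Corollaire 3.12]{DR}, which plays a similar role in \cite{Radu}.

\begin{theorem}[Deligne--Rapoport]\label{T:DR}
Let $H$ be a holomorphic modular form of integral weight on $\Gamma(N)$ whose
Fourier coefficients are even integers. Suppose that $2^m$ exactly divides $N$
and that $\gamma\in\Gamma_0(2^m)$. Then every coefficient of $H|\gamma$ has
positive valuation at each prime of $\mathbb Q(e^{2\pi i/N})$ above $2$.
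\end{theorem}

\begin{proof}[Proof of Proposition \ref{P:norm}]
In this proof we take $q=e^{2\pi i\tau/3}$. The form
\[
h(\tau):=\eta(\tau)^8=q\,(q^3;q^3)_\infty^8
\]
reduces to $D$ modulo $2$. It has weight $4$ on $\SL_2(\Z)$, with a character
$\chi$ of order $3$ that is trivial on $\Gamma(3)$.

We begin with the transformation law of the components. Let $\Phi$ be a
holomorphic modular form on $\SL_2(\Z)$ with character $\chi^e$, and let $\zeta$
be the standard primitive $K$-th root of unity. Then
\[
\pi_r\Phi(\tau)=\frac1K\sum_{k\bmod K}\zeta^{-rk}\,
\Phi\left(\tau+\frac{3k}K\right).
\]
Given $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\Gamma_0(K^2)$ and $k\in\Z$, put $k':=d^2k$. As $ad\equiv1\pmod K$, the matrix
\[
\begin{pmatrix}1&\frac{3k}K\\0&1\end{pmatrix}\gamma
\begin{pmatrix}1&-\frac{3k'}K\\0&1\end{pmatrix}
=\begin{pmatrix}
a+\frac{3kc}K&\ b+\frac{3(kd-ak')}K-\frac{9kk'c}{K^2}\\[2pt]
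c&d-\frac{3k'c}K
\end{pmatrix}
\]
belongs to $\SL_2(\Z)$ and is congruent to $\gamma$ modulo $3$. Summing over $k$,
and using $k\equiv a^2k'\pmod K$, we find that
\begin{equation}\label{E:transform}
(\pi_r\Phi)|\gamma=\chi(\gamma)^e\,\pi_{a^2r}\Phi.
\end{equation}
The odd squares modulo $K$ are exactly the classes congruent to $1$ modulo $8$.
Hence $\Gamma_0(K^2)$ permutes $\mathcal R$ transitively.

We next show that no component vanishes. For large $m$, we may write
$D^{3Km}F=\sum_{e=1}^{L}\epsilon_eD^e$ with $\epsilon_e\in\{0,1\}$, where only
$e\equiv-i\pmod{24}$ occur. This is the reduction of
\[
\Phi:=\sum_{e=1}^L\epsilon_e\,h^eE_4^{L-e},
\]
which has weight $4L$ and character $\chi^{-i}$. By \eqref{E:transform}, each
$\pi_r\Phi$ is a modular form on $\Gamma(3K^2)$. Over $\F_2$ the operators
$\pi_r$ commute with multiplication by $K$-th powers. If $\pi_rF=0$ for one
$r\in\mathcal R$, then $\pi_r\Phi$ has even coefficients. Theorem \ref{T:DR} and
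\eqref{E:transform} give the same conclusion for every $r\in\mathcal R$, and so
$F=0$, contrary to hypothesis.

The norm $\mathcal N:=\prod_{r\in\mathcal R}\pi_rF$ is therefore nonzero. It
remains to show that $\mathcal N$ is a Laurent polynomial in $D$ whose exponents
are all at most $K^4$. Since $\ord_qD=1$, this gives
$\ord_q\mathcal N\leq K^4$, as required.

Each nonnegative power of $f$ has the form $f^{Km}D^e$ with $m\geq0$ and
$0\leq e<K$. Thus $F=\sum_{e=0}^{K-1}G_eD^e$ with $G_e\in\F_2[f^K]$. It follows
that $\mathcal N$ is obtained from the polynomial
\begin{equation}\label{E:normform}
\prod_{r\in\mathcal R}\ \sum_{e=0}^{K-1}X_e\,\pi_r(h^e)
\end{equation}
by reducing modulo $2$ and substituting $X_e=G_e$. The $G_e$ involve only
nonpositive powers of $D$. It is therefore enough to prove the assertion for each
coefficient of \eqref{E:normform} in place of $\mathcal N$.

Let $H$ be the coefficient of the monomial $X_{e_1}\cdots X_{e_{K/8}}$, and put
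$t:=\sum_je_j$. By \eqref{E:transform}, $H$ is a holomorphic modular form of
weight $4t$ and character $\chi^t$ on $\Gamma_0(K^2)$. Its Fourier coefficients
are integers. Choose $s\in\{0,1,2\}$ with $3\mid s+t$. Then $h^sH$ has trivial
character, and its weight is
\[
4(s+t)\leq4\left(2+\frac K8(K-1)\right)\leq\frac{K^2}2.
\]

We now lower the level. Suppose that $\Psi$ is a form on $\Gamma_0(2^m)$, with
$m\geq2$, whose expansion in $q^3=e^{2\pi i\tau}$ has integer coefficients. Then
$\Psi^2|U_2$ is a form of twice the weight on $\Gamma_0(2^{m-1})$, and it is
congruent to $\Psi$ modulo $2$. After $2\kappa-1$ such steps, $h^sH$ is congruent
to a form on $\Gamma_0(2)$ with integer coefficients and weight $4\mu\leq K^4/4$.

The space $M_{4\mu}(\Gamma_0(2))$ has dimension $\mu+1$. A basis is given by
$Y^{2\mu-2j}Z^j$ for $0\leq j\leq\mu$, where
\[
Y:=2E_2(2\tau)-E_2(\tau)=1+24q^3+\cdots,\qquad
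Z:=\frac{\eta(2\tau)^{16}}{\eta(\tau)^8}=q^3+\cdots.
\]
The $j$-th basis element begins with $q^{3j}$, so a form with integer
coefficients is an integral combination of them. Modulo $2$ we have $Y\equiv1$
and $Z\equiv\eta^{24}\equiv D^3$. The reduction of $h^sH$ is thus a polynomial in
$D$ of degree at most $3\mu<K^4$. Dividing by $D^s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rank}]
We may assume that $|\cB|>K^3$. Removing the largest element of a $3K$-initial
set leaves a $3K$-initial set. It therefore suffices to show that the rows are
linearly independent whenever $|\cB|\geq|\cA|+K^3$.

If they are dependent, there is a nonzero series
$F=\sum_{a\in\cA}\epsilon_aF_a$ whose coefficient at $q^b$ vanishes for all
$b\in\cB$. By Proposition \ref{P:faber}, it satisfies the hypotheses of
Proposition \ref{P:norm}. For $r\in\mathcal R$, put
\[
\alpha_r:=\#\{a\in\cA:-a\equiv r\ (\mathrm{mod}\ K)\},\qquad
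\beta_r:=\#\{b\in\cB:b\equiv r\ (\mathrm{mod}\ K)\}.
\]
The condition $a+b\not\equiv0\pmod K$ says that $\alpha_r\beta_r=0$.

The exponents of $\pi_rF$ lie in a single class modulo $3K$. If $\alpha_r>0$,
then the elements counted by $\alpha_r$ are at most $3K\alpha_r$, and so
$\ord_q\pi_rF\geq-3K\alpha_r$. If $\alpha_r=0$, then $\pi_rF$ has only positive
exponents, and the first $\beta_r$ possible coefficients vanish. In this case
$\ord_q\pi_rF\geq3K\beta_r$. Altogether,
\[
\sum_{r\in\mathcal R}\ord_q(\pi_rF)
\geq3K\sum_{r\in\mathcal R}(\beta_r-\alpha_r)
=3K\bigl(|\cB|-|\cA|\bigr)\geq3K^4.
\]
This contradicts Proposition \ref{P:norm}.
\end{proof}

\section{Odd values of $p(n)$ in product sets}\label{S:product}

Deleting a row or a column lowers the rank of a matrix by at most one. Hence, if
$\cA,\cB$ are as in Theorem \ref{T:rank}, then arbitrary subsets
$A'\subseteq\cA$ and $B'\subseteq\cB$ satisfy
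\begin{equation}\label{E:sub}
\rank(A',B')\geq|A'|+|B'|-\max\bigl(|\cA|,|\cB|\bigr)-K^3.
\end{equation}

\begin{remark}
A constant matrix has rank at most one. Thus, if the right side of \eqref{E:sub}
is at least $2$ and every element of $A'$ is prime to every element of $B'$, then
$p((ab+1)/24)$ takes both parities on $A'\times B'$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:product}]
(1) There are eight units modulo $24$, so one of them, say $i$, satisfies
\[
\#\{a\in A:a\equiv i\ (\mathrm{mod}\ 24)\}
+\#\{b\in B:b\equiv-i\ (\mathrm{mod}\ 24)\}\geq(1+\delta)\frac y{24}.
\]
Let $K$ be the largest power of $2$ with $K^4\leq\delta y/12$. For large $y$ we
have $K\geq16$. Put $m:=K/8$. Modulo $3K$ there are $m$ classes $r$ congruent to
$i$ modulo $24$, and $m$ classes $s$ congruent to $-i$ modulo $24$. Let $A_r$ and
$B_s$ be the parts of $A$ and $B$ in these classes.

For $s\neq-r$, apply \eqref{E:sub} with $\cA$ and $\cB$ consisting of all
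integers in $[1,y]$ that lie in the classes $r$ and $s$, respectively. This gives
\[
\rank(A_r,B_s)\geq|A_r|+|B_s|-\frac y{3K}-1-K^3.
\]
The blocks $A_r\times B_s$ are disjoint, and each contains at least as many odd
entries as its rank. Each class $r$, and each class $s$, occurs in $m-1$ of the
$m(m-1)$ blocks with $s\neq-r$. The total number of odd entries is therefore at
least
\[
(m-1)\left((1+\delta)\frac y{24}-m\left(\frac y{3K}+1+K^3\right)\right)
\geq(m-1)\left(\frac{\delta y}{24}-\frac{K^4}4\right)
\geq(m-1)\frac{\delta y}{48}.
\]
Since $m\gg_\delta y^{1/4}$, this proves (1).

(2) Suppose that $P(a,b)$ is odd. By \eqref{E:P}, there is a common divisor $d$
of $a$ and $b$ such that $N:=(a/d)(b/d)$ has the form $24n-1$ with $p(n)$ odd.
Since $A$ and $B$ are divisor-closed, $N\in AB$. A given $N\leq y^2$ has
$O_\varepsilon(y^\varepsilon)$ factorizations into two factors, and
$d^2N\leq y^2$ leaves at most $y/\sqrt N$ choices for $d$. Part (1) now gives
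\[
y^{5/4}\ll_{\delta,\varepsilon}y^{1+\varepsilon}
\sum_{\substack{24n-1\,\in\,AB\\ p(n)\text{ odd}}}\frac1{\sqrt{24n-1}},
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sieve}]
The hypothesis implies that $\sum_{\ell\in\cP}1/\ell$ converges. The integers
with no prime factor in $\cP\cup\{2,3\}$ therefore have density
$\frac13\prod_{\ell\in\cP}(1-1/\ell)>\frac16$. Let $A=B$ consist of those up to
$y=\sqrt X$. These sets are divisor-closed, and no element of $AB$ has a prime
factor in $\cP$. By Theorem \ref{T:product} (2), the set $\mathcal S$ of integers
$n$ described in the corollary satisfies
\[
\sum_{n\in\mathcal S,\ n\leq X}\frac1{\sqrt n}\gg X^{\frac18-\frac\varepsilon2}
\]
for all large $X$. We may assume that $\varepsilon<1/8$. If $\mathcal S$ had at
most $X^{5/8-\varepsilon}$ elements up to $X$ for all large $X$, then partial
summation would bound the left side by $O(X^{1/8-\varepsilon})$, which is
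impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} J. Bella\"iche, B. Green, and K. Soundararajan,
\emph{Non-zero coefficients of half-integral weight modular forms mod $\ell$},
Res. Math. Sci. \textbf{5} (2018); arXiv:1704.07440.

\bibitem{Bor} R. Borcherds,
\emph{Monstrous moonshine and monstrous Lie superalgebras},
Invent. Math. \textbf{109} (1992), 405--444.

\bibitem{BHMV} K. Bringmann, A. Holroyd, K. Mahlburg, and M. Vlasenko,
\emph{$k$-run overpartitions and mock theta functions},
Q. J. Math. \textbf{64} (2013); arXiv:1203.6344.

\bibitem{CN} J. Conway and S. Norton,
\emph{Monstrous moonshine},
Bull. London Math. Soc. \textbf{11} (1979), 308--339.

\bibitem{DR} P. Deligne and M. Rapoport,
\emph{Les sch\'emas de modules de courbes elliptiques},
Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem{Ono} K. Ono,
\emph{Parity of the partition function in arithmetic progressions},
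J. Reine Angew. Math. \textbf{472} (1996), 1--15.

\bibitem{Ono26} K. Ono,
\emph{Prescribing the parity of partition numbers}, arXiv:2612.23506.

\bibitem{OS} K. Ono and A. Swaminathan,
\emph{Parity of the partition function in quadratic progressions}, preprint.

\bibitem{PS} T. Parkin and D. Shanks,
\emph{On the distribution of parity in the partition function},
Math. Comp. \textbf{21} (1967), 466--480.

\bibitem{Radu09} S. Radu,
\emph{An algorithmic approach to Ramanujan's congruences},
Ramanujan J. \textbf{20} (2009), 215--251.

\bibitem{Radu} C.-S. Radu,
\emph{A proof of Subbarao's conjecture},
J. Reine Angew. Math. \textbf{672} (2012), 161--175.

\bibitem{Serre} J.-P. Serre,
\emph{Divisibilit\'e de certaines fonctions arithm\'etiques},
Enseign. Math. \textbf{22} (1976), 227--260.

\bibitem{Wang} L. Wang,
\emph{New lower bounds for even and odd values of the partition function},
arXiv:2611.10899.

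\end{thebibliography}

\end{document}
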